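\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bu}{\mathbf U}
\newcommand{\mm}{\mathbf m}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lg}{L(\lie g)}
\newcommand{\Lgg}{L^\Gamma(\lie g)}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The embedding of twisted global Weyl modules]
{A short proof of the embedding theorem for twisted global Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier, Manning and Senesi proved that a global Weyl module for a twisted
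loop algebra embeds in a direct sum of global Weyl modules for the untwisted
loop algebra. Their proof compares ranks of free modules, and depends on the
dimension formula for local Weyl modules. We give a short proof, uniform in
all types, which uses no local Weyl modules, no freeness and no finite
generation theorem. We show that after a flat extension of scalars the twisted
action extends to the whole loop algebra. The theorem then follows from the
defining relations.
\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

To a simple complex Lie algebra $\lie g$ and a dominant integral weight $\mu$,
Chari and Pressley \cite{CP01} attached a module $W(\mu)$ for the loop algebra
$\Lg=\lie g\otimes\bc[t^{\pm1}]$, the global Weyl module. It has a short
presentation, but its structure is hard to determine. Its highest weight space
is a commutative algebra over which $W(\mu)$ is free of finite rank. This
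statement rests on a dimension formula for the fibres, the local Weyl modules,
which was established by means of Demazure modules and crystal bases
(\cite{CP01}, \cite{CL06}, \cite{FoL07}, \cite{Na12}, \cite{BN04}).

A diagram automorphism of $\lie g$ of order $m$ generates a group $\Gamma$
acting on $\Lg$, whose fixed points form the twisted loop algebra $\Lgg$.
The local Weyl modules of $\Lgg$ were identified with restrictions of
untwisted ones in \cite{CFS08}. More generally, it was shown in \cite{FKKS12},
in the setting of equivariant map algebras, that every finite--dimensional
module can be \emph{untwisted}: its action extends to the untwisted algebra.

Fourier, Manning and Senesi \cite{FMS13} introduced a global Weyl module
$W^\Gamma(\lambda)$ for $\Lgg$. Here $\lambda$ is a dominant integral weight of
the fixed--point algebra $\lie g_0$, whose Cartan subalgebra we denote by
$\lie h_0$. Their main result is the following.

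\begin{thm}
Sending the generator to the sum of the generators defines an injective map of
$\Lgg$--modules
\[
W^\Gamma(\lambda)\hookrightarrow\bigoplus_{\mu}W(\mu),
\]
where $\mu$ runs through the dominant integral weights of $\lie g$ that
restrict to $\lambda$ on $\lie h_0$.
\end{thm}

The proof in \cite{FMS13} shows that $W^\Gamma(\lambda)$ and its image are free
modules of the same rank over the highest weight algebra
$\mathbf A^\Gamma_\lambda$. This requires the finite generation of
$W^\Gamma(\lambda)$ over $\mathbf A^\Gamma_\lambda$, the identification of that
algebra with a ring of symmetric Laurent polynomials, the classification of the
simple finite--dimensional modules, the dimension formula mentioned above, and
Quillen's theorem on projective modules. Several of these steps were extended
to equivariant map algebras in \cite{FMS15}, but we know of no other proof of
the embedding.

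The proof given here uses none of these results. We first find a polynomial,
monic in $t^m+t^{-m}$ and with endomorphisms of $W^\Gamma(\lambda)$ as
coefficients, whose multiples in $\Lgg$ act by zero. We then complete the ring
generated by the coefficients at a maximal ideal. Modulo the polynomial, $t^m$
now acquires an $m^{th}$ root, and substituting this root for $t$ extends the
action to $\Lg$. By the defining relations of the $W(\mu)$, the map from
$W^\Gamma(\lambda)$ to the extended module factors through
$\bigoplus_\mu W(\mu)$. Every non-zero vector survives for some maximal ideal,
and the theorem follows. Besides textbook facts on simple Lie algebras, we
quote only the Nullstellensatz and two basic properties of completion.

Several ingredients come from earlier work. The endomorphisms are the right
action of \cite{CP01} and \cite{CFK10}. Lemma~\ref{monic} is a weak form of
Garland's identity \cite{Ga78}, which has been applied to Weyl modules since
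\cite{CP01}; the recursion used to prove it is of a kind due to Seligman (see
\cite[Section 1]{MNS18}). Proposition~\ref{ideal} is a global version of the
annihilating ideals known for local Weyl modules \cite[Section 2.7]{CFS08}.
The closest precedent for our method is the untwisting of finite--dimensional
modules in \cite[Section 2]{FKKS12}, which builds on \cite{CFS08},
\cite{Lau10} and \cite{NSS12}. What we add is that the global module itself can
be untwisted after a flat base change, and that this makes any count of
dimensions unnecessary. Whatever we need from these sources is proved below.

Section~\ref{prelim} fixes notation and lists the standard facts we use.
Section~\ref{weyl} introduces the global Weyl modules and states the theorem
precisely (Theorem~\ref{main}). The annihilating polynomial is constructed in
Section~\ref{annihilator}, and Section~\ref{mainproof} contains the untwisting
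and the proof of the theorem.

\section{Preliminaries}\label{prelim}

\subsection{}
Unadorned tensor products are taken over $\bc$, and $\bz_+=\{0,1,2,\dots\}$.
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional simple
complex Lie algebra, with positive roots $R^+$, simple roots $\alpha_i$
($i\in I$), highest root $\theta$ and dominant integral weights $P^+$. For
$\alpha\in R^+$ let $X^+_\alpha,H_\alpha,X^-_\alpha$ be a corresponding
$\lie{sl}_2$--triple, written $X_i^+,H_i,X_i^-$ if $\alpha=\alpha_i$.

Let $\Gamma$ be the group generated by a diagram automorphism $\sigma$ of order
$m$, and let $\zeta$ be a primitive $m^{th}$ root of unity. For $j\in\bz$ we
write $\lie g_j$ for the $\zeta^j$--eigenspace of $\sigma$, and for
$\mu\in\lie h^*$ we write $\bar\mu$ for its restriction to
$\lie h_0=\lie h\cap\lie g_0$. The algebra $\lie g_0$ is simple, $\lie h_0$ is a
Cartan subalgebra of it, and the $\bar\alpha_i$ are, with repetitions, a system
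of simple roots (see \cite[Chapter 8]{K90}). Let $x_i^\pm\in\lie n^\pm$ and
$h_i\in\lie h_0$ ($i\in I_0$) form $\lie{sl}_2$--triples in $\lie g_0$ for these
simple roots. Let $Q_0^+$ be the $\bz_+$--span of the simple roots and $P_0^+$
the set of dominant integral weights of $\lie g_0$. Then
\begin{equation}\label{positive}
\bar\alpha\in Q_0^+\setminus\{0\}\qquad\text{for all }\alpha\in R^+.
\end{equation}
For an $\lie h_0$--module $V$, we denote the weight spaces by $V_\nu$ and the
set of weights by $\wt V$.

\subsection{}
Put
\[
A=\bc[t^{\pm1}],\qquad s=t^m,\qquad B=\bc[s^{\pm1}],
\]
and let $\sigma$ act on $A$ by $t\mapsto\zeta t$. For a $\sigma$--stable
subalgebra $\lie a$ of $\lie g$, let $L(\lie a)=\lie a\otimes A$, with the
$A$--bilinear bracket, and let $L^\Gamma(\lie a)$ be the subalgebra fixed by the
diagonal action of $\Gamma$. We identify $\lie a$ with $\lie a\otimes1$. The
twisted loop algebra
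\[
\Lgg=\bigoplus_{j=0}^{m-1}\lie g_j\otimes t^{-j}B
\]
is a Lie algebra over $B$. Since $t$ is invertible, multiplication is an
isomorphism $t^{-j}B\otimes_BA\to A$ for each $j$. This gives the well-known
isomorphism of Lie algebras (compare \cite[Theorem 7.1]{ABP06})
\begin{equation}\label{form}
\Lgg\otimes_BA\ \cong\ \Lg,\qquad x\otimes a\mapsto ax.
\end{equation}

\subsection{}\label{sltwo}
We recall a computation in $\lie{sl}_2$, with standard basis $e,h,f$.

\begin{lem}
Let $v$ be a vector in an $\lie{sl}_2$--module with $e.v=0$ and $f^N.v=0$. Then
\[
h(h-1)\cdots(h-N+1).v=0.
\]
If moreover $h.v=kv$ with $k\in\bz_+$, then $f^{k+1}.v=0$.
\end{lem}

\begin{proof}
The kernel of $e$ is stable under $h$, and on this kernel
$ef^j=jf^{j-1}(h-j+1)$. Iterating gives
$0=e^Nf^N.v=N!\,h(h-1)\cdots(h-N+1).v$. If $v\ne0$ has weight $k$ and $j$ is
minimal with $f^j.v=0$, the same formula forces $j=k+1$.
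\end{proof}

\subsection{}\label{completion}
Let $S$ be a finitely generated commutative $\bc$--algebra, $\mm$ a maximal
ideal, and $\widehat S=\varprojlim S/\mm^k$. By the Nullstellensatz,
$S/\mm=\bc$. We shall use the following two facts
\cite[Propositions 10.13 and 10.14]{AM69}.
\begin{enumerate}
\item[(a)] For a finitely generated $S$--module $M$, the natural map
$M\otimes_S\widehat S\to\varprojlim M/\mm^kM$ is an isomorphism.
\item[(b)] $\widehat S$ is flat over $S$.
\end{enumerate}

\section{The global Weyl modules}\label{weyl}

In this section we define the modules, record the immediate consequences of
their presentation, and state the theorem.

\subsection{}\label{basic}
\begin{defn}
For $\lambda\in P_0^+$, let $W^\Gamma(\lambda)$ be the $\Lgg$--module with one
generator $w_\lambda$ and the relations
\[
L^\Gamma(\lie n^+).w_\lambda=0,\qquad h.w_\lambda=\lambda(h)w_\lambda,\qquad
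(x_i^-)^{\lambda(h_i)+1}.w_\lambda=0\qquad(h\in\lie h_0,\ i\in I_0).
\]
The case $\sigma=1$ defines the $\Lg$--modules $W(\mu)$, $\mu\in P^+$, with
generators $w_\mu$.
\end{defn}

The next lemma is standard. It applies to $W(\mu)$ as well, by taking
$\sigma=1$.

\begin{lem}
Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] $W^\Gamma(\lambda)$ is the sum of its $\lie h_0$--weight spaces, and
$\wt W^\Gamma(\lambda)$ is a finite subset of $\lambda-Q_0^+$.
\item[(ii)] Let $v$ be a vector of weight $\lambda$ in an $\Lgg$--module $V$,
killed by $L^\Gamma(\lie n^+)$ and by some power of each $x_i^-$. Then
$w_\lambda\mapsto v$ defines a homomorphism $W^\Gamma(\lambda)\to V$.
\end{enumerate}
\end{lem}

\begin{proof}
The relations make $\bu(\lie g_0).w_\lambda$ a quotient of the
finite--dimensional simple $\lie g_0$--module $V(\lambda)$
\cite[Section 21.4]{Hu72}. As the adjoint action of $\lie g_0$ on $\bu(\Lgg)$ is
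locally finite, $W^\Gamma(\lambda)$ is a sum of finite--dimensional
$\lie g_0$--modules. Its set of weights is therefore stable under the Weyl
group. It lies in $\lambda-Q_0^+$ by the PBW theorem and \eqref{positive}, so it
contains only finitely many dominant weights. This proves (i). Part (ii)
follows from Lemma~\ref{sltwo}.
\end{proof}

\begin{rem}
In \cite{FMS13}, $W^\Gamma(\lambda)$ is introduced as the largest quotient of
$\bu(\Lgg)\otimes_{\bu(\lie g_0)}V(\lambda)$ with weights in $\lambda-Q_0^+$.
This is the same module. Indeed, we have just seen that ours is such a
quotient, and by \eqref{positive} our relations hold in any such quotient.
\end{rem}

\subsection{}\label{endo}
For $h\in L^\Gamma(\lie h)$ the vector $h.w_\lambda$ has weight $\lambda$. By
Lemma~\ref{basic}(i) and \eqref{positive}, it satisfies the hypotheses of
Lemma~\ref{basic}(ii). So there is an $\Lgg$--endomorphism $\rho(h)$ of
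$W^\Gamma(\lambda)$ with
\[
\rho(h)w_\lambda=h.w_\lambda .
\]
These endomorphisms commute, since $\rho(h)\rho(h')w_\lambda=h'h.w_\lambda$ and
$L^\Gamma(\lie h)$ is abelian. Let $E$ be the unital commutative algebra they
generate. It is the algebra $\mathbf A^\Gamma_\lambda$ of \cite{FMS13}, but we
need nothing about its structure.

The space $\Lgg\otimes E$ is a Lie algebra over $B\otimes E$. It acts
$E$--linearly on $W^\Gamma(\lambda)$ by $(x\otimes r).v=x.(rv)$. For
$p\in B\otimes E$ and $x\in\Lgg$ we abbreviate $p\,(x\otimes1)$ to $px$.

\subsection{}\label{main}
Only finitely many $\mu\in P^+$ restrict to a given $\lambda$, because
$\sum_{i\in I}H_i\in\lie h_0$. The vector $\sum_{\bar\mu=\lambda}w_\mu$ has
$\lie h_0$--weight $\lambda$ and is killed by $L(\lie n^+)$. It is also killed by
a power of each $x_i^-$, since each $W(\mu)$ has finitely many weights. Hence
Lemma~\ref{basic}(ii) provides a homomorphism of $\Lgg$--modules
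\[
\Phi:W^\Gamma(\lambda)\longrightarrow
\bigoplus_{\mu\in P^+,\ \bar\mu=\lambda}W(\mu),\qquad
w_\lambda\mapsto\sum_{\bar\mu=\lambda}w_\mu .
\]

\begin{thm}[Fourier--Manning--Senesi]
The map $\Phi$ is injective for every $\lambda\in P_0^+$.
\end{thm}

In type $A_{2\ell}$ some $\lambda\in P_0^+$ are not restrictions of elements of
$P^+$, and the conventions of \cite{FMS13} leave these out. We need not do so;
for such $\lambda$ the theorem says that $W^\Gamma(\lambda)=0$.

From now on we fix $\lambda$ and write $W=W^\Gamma(\lambda)$ and $w=w_\lambda$.

\section{An annihilating ideal}\label{annihilator}

Fix $b\in B$. By a \emph{monic polynomial in $b$} we mean an element
\[
p=b^n\otimes1+\sum_{j=0}^{n-1}b^j\otimes r_j\ \in\ B\otimes E,\qquad n\ge1,
\]
and we call the $r_j\in E$ its coefficients. In this section we find such a $p$
for which $px$ acts by zero on $W$ for all $x\in\Lgg$.

\subsection{}\label{monic}
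We start with the lowest root vector. Since $\sigma$ fixes $\theta$ and
$H_\theta$, there is an integer $\epsilon$ with $X_\theta^-\in\lie g_\epsilon$
and $X_\theta^+\in\lie g_{-\epsilon}$. Thus $\Lgg$ contains the elements
\[
e=X_\theta^+\otimes t^{\epsilon}b,\qquad
f_j=X_\theta^-\otimes t^{-\epsilon}b^j,\qquad
z_j=H_\theta\otimes b^j\qquad(j\in\bz_+).
\]
They satisfy $[e,f_j]=z_{j+1}$, $[z_i,f_j]=-2f_{i+j}$ and $[f_i,f_j]=0$.

\begin{lem}
There is a monic polynomial $p$ in $b$ with $(pf_0).w=0$.
\end{lem}

\begin{proof}
Moving $e$ to the right and using $e.w=0$, we get
\begin{equation}\label{recursion}
e\,f_{j_1}\cdots f_{j_k}.w
=\sum_{a=1}^k\rho(z_{j_a+1})\Big(\prod_{d\ne a}f_{j_d}\Big).w
\;-\;2\sum_{1\le a<c\le k}f_{j_a+j_c+1}\Big(\prod_{d\ne a,c}f_{j_d}\Big).w .
\end{equation}
Say that the monomial $f_{j_1}\cdots f_{j_k}$ has length $k$ and degree
$j_1+\dots+j_k$. All monomials on the right of \eqref{recursion} have length
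$k-1$. In the first sum the degree has not increased. In each of the
$\binom k2$ terms of the second sum it has increased by exactly one.

By Lemma~\ref{basic}(i) and \eqref{positive}, $f_0^{n+1}.w=0$ for some $n\ge1$.
Apply $e$ to this equation $n$ times, expanding by \eqref{recursion} and
recalling that $e$ commutes with $E$. The result is an $E$--linear combination
of $f_0.w,\dots,f_n.w$. The monomial $f_n$ arises exactly when the second sum is
used at every step. Hence
\[
0=e^nf_0^{n+1}.w=\kappa\,f_n.w+\sum_{j=0}^{n-1}r_j\,f_j.w,\qquad
\kappa=(-2)^n\prod_{k=2}^{n+1}\binom k2\ne0,
\]
for some $r_j\in E$. Dividing by $\kappa$ gives the lemma.
\end{proof}

\subsection{}\label{ideal}
The same polynomial works for the whole algebra and the whole module.

\begin{prop}
If $p$ is as in Lemma~\ref{monic}, then the ideal $p\,(\Lgg\otimes E)$
annihilates $W$.
\end{prop}

\begin{proof}
The vectors annihilated by an ideal form a submodule, and $w$ generates $W$. So
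it is enough to show that the subspace
\[
M=\{x\in\Lgg\ :\ (px).w=0\}
\]
is all of $\Lgg$. If $y\in L^\Gamma(\lie h\oplus\lie n^+)$, then $y.w=rw$ for
some $r\in E$. For $x\in M$ we obtain
\[
(p[y,x]).w=y.(px).w-(px).(rw)=(y-r)\big((px).w\big)=0 .
\]
Thus $[L^\Gamma(\lie h\oplus\lie n^+),M]\subset M$.

Call $X\in\lie g_j$ \emph{good} if $X\otimes t^{-j}B\subset M$. The vector
$X_\theta^-$ is good, because $f_0\in M$ and $[H_\theta\otimes a,f_0]=-2af_0$ for
$a\in B$. If $X\in\lie g_j$ is good and $Y\in\lie n^+\cap\lie g_k$, then $[Y,X]$
is good, because
\[
[Y,X]\otimes t^{-j-k}B=[Y\otimes t^{-k},\,X\otimes t^{-j}B]\subset M .
\]
Now $\lie n^+$ is spanned by eigenvectors of $\sigma$, and the lowest weight
vector $X_\theta^-$ generates $\lie g$ under the adjoint action of $\lie n^+$.
Hence the good vectors span every $\lie g_j$, and $M=\Lgg$.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

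We now show that $\Phi$ is injective. The idea is to detect each non-zero
vector of $W$ in a module for the untwisted algebra, by a map which must factor
through $\Phi$.

\subsection{}\label{untwist}
The modules we need are supplied by the following lemma.

\begin{lem}
For each non-zero $u\in W$ there are an $\Lg$--module $V$ and a homomorphism of
$\Lgg$--modules $\iota:W\to V$ such that
\[
\iota(u)\ne0\qquad\text{and}\qquad V=\bigoplus_{\nu\in\wt W}V_\nu .
\]
\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u\ne0$, take $V$ and $\iota$ as in the lemma, and let $N=\#\wt W$. The
operators $X_\alpha^\pm\otimes a$ shift $\lie h_0$--weights by $\pm\bar\alpha$.
By Lemma~\ref{basic}(i) and \eqref{positive}, it follows that
\[
L(\lie n^+).V_\lambda=0,\qquad (X_i^-)^N.V_\lambda=0\quad(i\in I).
\]
The commuting operators $H_i$ preserve $V_\lambda$. By Lemma~\ref{sltwo}, each
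of them is diagonalizable on $V_\lambda$ with eigenvalues in $\bz_+$. We can
therefore write
\[
\iota(w)=\sum_{\mu\in P^+,\ \bar\mu=\lambda}v_\mu ,
\]
where $v_\mu\in V_\lambda$ has $\lie h$--weight $\mu$ (and may be zero). By
Lemma~\ref{basic}(ii) with $\sigma=1$, there is a homomorphism of
$\Lg$--modules $\Psi:\bigoplus_{\bar\mu=\lambda}W(\mu)\to V$ with
$\Psi(w_\mu)=v_\mu$. The $\Lgg$--homomorphisms $\Psi\circ\Phi$ and $\iota$ agree
on the generator $w$, so they are equal. Since $\iota(u)\neq0$, we conclude
that $\Phi(u)\ne0$.
\end{proof}

\subsection{}\label{untwistproof}
We construct $V$ by extension of scalars.

\begin{proof}[Proof of Lemma~\ref{untwist}]
Take $b=s+s^{-1}$ and let $p$ be the polynomial of Lemma~\ref{monic}. Let
$S\subset E$ be the unital subalgebra generated by its finitely many
coefficients. Choose a maximal ideal $\mm$ of $S$ containing the annihilator of
$u$, let $\widehat S$ be the completion at $\mm$, and set
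\[
V=W\otimes_S\widehat S,\qquad \iota(v)=v\otimes1 .
\]
As $S$ commutes with $\Lgg$, the space $V$ is an $\Lgg$--module, $\iota$ is a
homomorphism, and $V$ is the direct sum of the weight spaces
$W_\nu\otimes_S\widehat S$. By the choice of $\mm$ we have $u\notin\mm u$. Hence
$u\otimes1$ is non-zero in $Su\otimes_S\widehat S$ by \ref{completion}(a), and
so it is non-zero in $V$ by \ref{completion}(b).

We have to extend the action on $V$ to $\Lg$. Put
\[
C=(B\otimes S)/(p),\qquad \widehat C=C\otimes_S\widehat S .
\]
By Proposition~\ref{ideal}, the $S$--linear action of $\Lgg\otimes S$ on $W$
factors through
\[
(\Lgg\otimes S)/p\,(\Lgg\otimes S)=\Lgg\otimes_BC .
\]
Tensoring with $\widehat S$ over $S$, we obtain an action of the Lie algebra
$\Lgg\otimes_B\widehat C$ on $V$ in which $x\otimes1$ acts as $x$.

We claim that $s$ has an $m^{th}$ root in $\widehat C$. From $s^2=bs-1$ and
$s^{-1}=b-s$ we get $B=\bc[b]+s\,\bc[b]$. Since $p$ is monic in $b$, it follows
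that $C$ is a finitely generated $S$--module. Thus
$\widehat C=\varprojlim C/\mm^kC$ by \ref{completion}(a), and $C/\mm C$ is a
finite--dimensional commutative $\bc$--algebra. Modulo its nilradical, $C/\mm C$
is a product of copies of $\bc$, in which every element is an $m^{th}$ power.
As $s$ is a unit, we can therefore find $g,y\in C$ with
\[
g^m=s(1+y),\qquad y\text{ nilpotent modulo }\mm C .
\]
Then $y$ is nilpotent modulo every $\mm^kC$, so the binomial series
\[
\tau=g\sum_{j\ge0}\binom{-1/m}{j}y^j
\]
defines an element of $\widehat C$. It satisfies $\tau^m=g^m(1+y)^{-1}=s$, which
proves the claim.

Since $A\cong B[T]/(T^m-s)$, there is a homomorphism of $B$--algebras
$A\to\widehat C$ with $t\mapsto\tau$. Together with \eqref{form} it gives a
homomorphism of Lie algebras
\[
\Lg\ \cong\ \Lgg\otimes_BA\longrightarrow\Lgg\otimes_B\widehat C ,
\]
which sends each $x\in\Lgg$ to $x\otimes1$. Through it $\Lg$ acts on $V$,
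extending the action of $\Lgg$.
\end{proof}

\subsection{}
We end with two comments on the argument.

\begin{rem}
Choosing $\tau$ amounts to choosing one $m^{th}$ root of each value of $s$ at
which $p$ vanishes modulo $\mm$, that is, one point in each of finitely many
$\Gamma$--orbits in $\bc^*$. This takes the place of the admissible sets of
\cite{FMS13}. The invertibility of $t$ is used here and in \eqref{form}, so the
argument does not apply to twisted current algebras.
\end{rem}

\begin{rem}
We have not reproved the freeness of $W^\Gamma(\lambda)$ over
$\mathbf A^\Gamma_\lambda$, which is a separate result of \cite{FMS13}. Freeness
fails in general for other coefficient rings \cite{CFK10}, and a proof that
avoids it reaches further. Let $D$ be a finitely generated commutative unital
$\bc$--algebra with trivial $\Gamma$--action, and replace $A$ and $B$ by
$A\otimes D$ and $B\otimes D$ in all definitions. Then Theorem~\ref{main} still
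holds. Indeed, Sections~\ref{prelim}--\ref{annihilator} and~\ref{untwist} are
unchanged. In Section~\ref{untwistproof}, apply Lemma~\ref{monic} to algebra
generators $b_1,\dots,b_k$ of the new ring $B$, obtaining $p_1,\dots,p_k$. Let
$S$ be generated by all their coefficients and put
$C=(B\otimes S)/(p_1,\dots,p_k)$. This algebra is generated over $S$ by finitely
many integral elements, so it is a finitely generated $S$--module, and the rest
of the proof is the same.
\end{rem}

\begin{thebibliography}{FKKS12}

\bibitem[ABP06]{ABP06}
Bruce Allison, Stephen Berman, and Arturo Pianzola.
\newblock Iterated loop algebras.
\newblock {\em Pacific J. Math.}, 227:1--41, 2006.

\bibitem[AM69]{AM69}
Michael~F. Atiyah and Ian~G. Macdonald.
\newblock {\em Introduction to commutative algebra}.
\newblock Addison-Wesley, Reading, MA, 1969.

\bibitem[BN04]{BN04}
Jonathan Beck and Hiraku Nakajima.
\newblock Crystal bases and two-sided cells of quantum affine algebras.
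\newblock {\em Duke Math. J.}, 123(2):335--402, 2004.

\bibitem[CFK10]{CFK10}
Vyjayanthi Chari, Ghislain Fourier, and Tanusree Khandai.
\newblock A categorical approach to {W}eyl modules.
\newblock {\em Transform. Groups}, 15(3):517--549, 2010.

\bibitem[CFS08]{CFS08}
Vyjayanthi Chari, Ghislain Fourier, and Prasad Senesi.
\newblock Weyl modules for the twisted loop algebras.
\newblock {\em J. Algebra}, 319(12):5016--5038, 2008.

\bibitem[CL06]{CL06}
Vyjayanthi Chari and Sergei Loktev.
\newblock Weyl, {D}emazure and fusion modules for the current algebra of
{$\mathfrak{sl}_{r+1}$}.
\newblock {\em Adv. Math.}, 207(2):928--960, 2006.

\bibitem[CP01]{CP01}
Vyjayanthi Chari and Andrew Pressley.
\newblock Weyl modules for classical and quantum affine algebras.
\newblock {\em Represent. Theory}, 5:191--223, 2001.

\bibitem[FKKS12]{FKKS12}
Ghislain Fourier, Tanusree Khandai, Deniz Kus, and Alistair Savage.
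\newblock Local {W}eyl modules for equivariant map algebras with free abelian
group actions.
\newblock {\em J. Algebra}, 350:386--404, 2012. arXiv:1103.5766.

\bibitem[FL07]{FoL07}
Ghislain Fourier and Peter Littelmann.
\newblock Weyl modules, {D}emazure modules, {KR}-modules, crystals, fusion
products and limit constructions.
\newblock {\em Adv. Math.}, 211(2):566--593, 2007.

\bibitem[FMS13]{FMS13}
Ghislain Fourier, Nathan Manning, and Prasad Senesi.
\newblock Global {W}eyl modules for the twisted loop algebra.
\newblock {\em Abh. Math. Semin. Univ. Hambg.}, 83:53--82, 2013.
\newblock We refer to the version arXiv:1110.2752.

\bibitem[FMS15]{FMS15}
Ghislain Fourier, Nathan Manning, and Alistair Savage.
\newblock Global {W}eyl modules for equivariant map algebras.
\newblock {\em Int. Math. Res. Not. IMRN}, (7):1794--1847, 2015.
arXiv:1303.4437.

\bibitem[Gar78]{Ga78}
Howard Garland.
\newblock The arithmetic theory of loop algebras.
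\newblock {\em J. Algebra}, 53:480--551, 1978.

\bibitem[Hum72]{Hu72}
James~E. Humphreys.
\newblock {\em Introduction to {L}ie algebras and representation theory}.
\newblock Graduate Texts in Mathematics 9. Springer-Verlag, New York, 1972.

\bibitem[Kac90]{K90}
Victor~G. Kac.
\newblock {\em Infinite-dimensional {L}ie algebras}.
\newblock Cambridge University Press, Cambridge, third edition, 1990.

\bibitem[Lau10]{Lau10}
Michael Lau.
\newblock Representations of multiloop algebras.
\newblock {\em Pacific J. Math.}, 245(1):167--184, 2010.

\bibitem[MNS18]{MNS18}
Nathan Manning, Erhard Neher, and Hadi Salmasian.
\newblock Integrable representations of root-graded {L}ie algebras.
\newblock {\em J. Algebra}, 500:253--302, 2018. arXiv:1509.06784.

\bibitem[Nao12]{Na12}
Katsuyuki Naoi.
\newblock Weyl modules, {D}emazure modules and finite crystals for non-simply
laced type.
\newblock {\em Adv. Math.}, 229:875--934, 2012.

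\bibitem[NSS12]{NSS12}
Erhard Neher, Alistair Savage, and Prasad Senesi.
\newblock Irreducible finite-dimensional representations of equivariant map
algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 364:2619--2646, 2012.

\end{thebibliography}
\end{document}
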